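\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title{A New Lower Bound for Multicolour Diagonal Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a new lower bound for the $q$-colour Ramsey number of $K_k$ when $k$ is a power of $q$. If $k=\lceil q^{\beta}\rceil$ with $0<\beta<1$ fixed, then
\[r(k;q)\geq q^{(c(\beta)-o(1))qk},\qquad c(\beta)=\max\Big\{\frac{1-2\beta}{3},\frac{1-\beta}{4}\Big\}.\]
The Erd\H{o}s--Szekeres upper bound is $q^{qk}$.
\end{abstract}

\maketitle

\section{Introduction}

For natural numbers $k$ and $q$, the Ramsey number $r(k;q)$ is the least $n$ for which every colouring of the edges of $K_n$ with $q$ colours contains a monochromatic $K_k$. It is finite by Ramsey's theorem \cite{R30}, and the argument of Erd\H{o}s and Szekeres \cite{ES35} gives
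\[r(k;q)\leq q^{qk}.\]
A central problem of the subject is to decide how far this bound lies from the truth.

For two colours, Thomason \cite{T88} saved a polynomial factor, and Conlon \cite{C09} and then Sah \cite{S23} saved a superpolynomial one. Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS23} obtained an exponential saving, and the base $4$ has since been brought below $2.98$ with the aid of a computer \cite{CFW26}. Balister et al.\ \cite{B24} extended the exponential saving to any number of colours, and Yang and Mao \cite{YM26a} showed that
\[r(k;q)\leq q^{(q-c)k}\]
for an absolute constant $c>0$, provided $k$ is large in terms of $q$. For large $q$, none of these results alters the leading term $qk\log q$ of the logarithm.

For a long time the lower bounds had the form $2^{cqk}$. They came from Erd\H{o}s's random colouring \cite{E47} and Abbott's product construction \cite{A72}, with better constants due to Conlon and Ferber \cite{CF21} and others, most recently Brada\v{c} \cite{B26}. In 2026 a construction found by OpenAI showed that $r(3;q)$ grows faster than exponentially (see \cite{S26} for an account and an extension). Yang and Mao \cite{YM26b} then proved that
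\[r(k;q)\geq q^{qk/80}\]
for all $q\geq 2$ and $k\geq 3$, and that
\[r(k+0;q)\geq (q/k)^{qk/20}\]
when $k\geq 2^{16}$ and $q\geq 2^{20}k$. The Erd\H{o}s--Szekeres bound is therefore correct up to a fixed power, and the question is now which power.

Here we narrow the gap when $k$ is at most a power of $q$ smaller than the first. Logarithms are to base two unless written $\ln$.

\begin{theorem}
There is a constant $C$ such that, for all $q\geq 4$ and $k\geq 16$,
\[r(k;q)\geq\Big(\frac{q}{k\log^C q}\Big)^{(k-2\log k-6)q/4}.\]
\end{theorem}

For smaller cliques, a geometric version of the construction does better.

\begin{theorem}
There is a constant $C$ such that, for all $q\geq 4$ and $k\geq 3$,
\[r(k;q)\geq\Big(\frac{q}{k^2\log^C q}\Big)^{(k-2)q/3}.\]
\end{theorem}

In particular, if $k=\lceil q^\beta\rceil$ with $0<\beta<1$ fixed, then
\[\max\Big\{\frac{1-2\beta}{3},\frac{1-\beta}{4}\Big\}-o(1)\leq\frac{\log r(k;q)}{qk\log q}\leq 1.\]
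The results of \cite{YM26b} give $\max\{(1-\beta)/20,1/80\}$ on the left, so our bound is stronger for every $\beta<19/20$. At $k=\sqrt q$, for instance, the constant rises from $1/40$ to $1/8$.

These theorems fall short of the problem that motivated them. They improve neither bound for two colours, they say nothing new when $k\geq q^{19/20}$, and they do not determine the constant in the exponent for any $\beta$.

\section{An Outline of the Proof}

We use the framework of Yang and Mao \cite{YM26b}. The vertices are arrays of letters, read row by row, and the colour of an edge is decided at the first position where its two ends differ. There are two kinds of colour.

The \emph{row colours} form almost all of the palette, and each is used in one row only. A row consists of $s$ columns, and within each column the letters of a vertex delete the colours of that row in about $Y$ successive rounds. Recording the round in which a colour $c$ is deleted, column by column, gives the vertex a word in $[Y]^s$. The letters can be recovered from these words with little waste, so there will be about $Y^{sq}$ vertices.

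An edge $xy$ may receive the row colour $c$ only if two things happen. At the first difference one end, say $x$, must delete $c$ while the other does not. Moreover, $x$ must guess correctly the value of a fixed function $F$ at the two words belonging to $c$. This forces the words of a clique of colour $c$ to form a very special configuration, which we call flat, and we choose $F$ so that flat sets have fewer than $k$ elements.

Every guess may fail, and the edges for which this happens receive \emph{column colours}. There are few of these, because each is reused in every row. Reusing a colour would ordinarily multiply its clique numbers in the different rows. To prevent this, the guesses of $x$ are made to depend on a sequence $U(x)$ that records what the relevant column colours see in the later rows of $x$. A lemma on hat guessing from \cite{ABST20} ensures that, once the current rows of $x$ and $y$ are fixed, all the guesses fail for only a small set of sequences. It remains to choose the column colour so that two failing vertices $x$ and $x'$ which are both joined to $y$ in that colour are never joined to each other in it.

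It is at this last step that we part from \cite{YM26b}. There the colour is chosen by a Latin square, which needs about as many candidate colours as there are failing sequences. The sequence $U(x)$ must describe all these candidates, so it is long, and the guessing becomes expensive. We need only logarithmically many candidates. The idea is that of the halving algorithm in learning theory (see \cite{L88}): a member of a set $E$ of sequences departs from the majority prediction at most $\log|E|$ times. If the candidates are read at different positions, each departure spoils only one of them, and we arrange this by shifting them by different amounts from one row to the next.

The outcome is that a function $F$ with $R$ values can be used as soon as $q$ exceeds $kYR$ by a power of $\log q$. A random $F$, as in \cite{YM26b}, has $R=Y$ and $s\approx k/2$, and this gives Theorem 1.1. Our second new ingredient is a function built from the Euclidean inner product, for which $R\approx kY^2$ but $s=k-2$. This gives Theorem 1.2. The factor $k$ in $kYR$ comes from the length of $U(x)$, and it is the reason that the method stops at $k\approx q$.

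\section{The Flatness Condition}

\begin{notation}
For words $u,v\in[Y]^s$, we write $u\prec_j v$ if $u$ and $v$ first differ in coordinate $j$ and $u_j<v_j$.
\end{notation}

\begin{definition}
Let $F$ be a function defined on the pairs $(u,v)$ for which $u\prec_j v$ for some $j$. A set $S\subseteq[Y]^s$ is \emph{flat} for $F$ if $F(u,v)=F(u,v')$ whenever $u,v,v'\in S$ and there is a $j$ with both $u\prec_j v$ and $u\prec_j v'$.
\end{definition}

Every subset of a flat set is flat. We give two functions with no large flat sets. The first is that of \cite[Claim 1]{YM26b}, and we repeat the short proof.

\begin{lemma}
Let $k\geq16$, $Y\geq2$ and $s=\lfloor k/2-\log k-2\rfloor$. There is a function $F$ with values in $[Y]$ for which $[Y]^s$ has no flat subset of size $k$.
\end{lemma}

\begin{proof}
Choose the values of $F$ independently and uniformly. List a $k$-set $S$ in lexicographic order, and define its shape to be the sequence of the $k-1$ coordinates at which consecutive words first differ. There are at most $s^{k-1}$ shapes. The shape determines the number $a_j$ of distinct prefixes of length $j$ in $S$, where $a_0=1$ and $a_s=k$. At most $Y^{a_1+\dots+a_s}$ sets have a given shape.

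Group the $\binom k2$ pairs $u\prec_j v$ of $S$ according to $(u,j)$. Among the words sharing a prefix of length $j-1$, the last has no $v\in S$ with $u\prec_j v$. Hence there are at most $\sum_{j=1}^s(k-a_{j-1})$ groups. The set $S$ is flat exactly when $F$ is constant on each group. The expected number of flat $k$-sets is therefore at most
\[s^{k-1}Y^{sk+k-1-\binom k2}\leq\big(sY^{s+1-(k-1)/2}\big)^k\leq (s/k)^k<1.\qedhere\]
\end{proof}

The next lemma allows words twice as long, at the price of more values.

\begin{lemma}
Let $s\geq1$ and $Y\geq2$. There is a function $F$ with at most $3sY^2\lceil\log Y\rceil$ values for which every flat subset of $[Y]^s$ is affinely independent in $\mathbb R^s$, and so has at most $s+1$ elements.
\end{lemma}

\begin{proof}
For $u\prec_j v$, put $e=\lfloor\log(v_j-u_j)\rfloor$ and $\lambda_e=\lceil sY^2/2^e\rceil$, and define
\[F(u,v)=\Big(e,\ \lambda_e(v_j-u_j)+\sum_{i>j}u_iv_i\Big).\]
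There are at most $\lceil\log Y\rceil$ possibilities for $e$. The second entry is a positive integer which is at most $2sY^2+Y+(s-1)Y^2\leq3sY^2$.

We prove the independence by induction on the size of the flat set $S$. Suppose that $|S|\geq2$, and let $j$ be the first coordinate on which the words of $S$ are not all equal. Let $h$ be the least value taken there, let $A$ be the set of words taking it, and put $B=S\setminus A$. By induction, each of $A$ and $B$ is affinely independent. Let $V_A$ and $V_B$ be the direction spaces of their affine hulls. It is enough to show that $V_A\cap V_B=\{0\}$ and that the two hulls are disjoint.

Write $w'$ for the projection of a vector $w$ to the coordinates after $j$. The space $V_A$ is supported on those coordinates. We have $u\prec_jv$ for all $u\in A$ and $v\in B$, so flatness shows that $e$ is the same for all these pairs, and that
\begin{equation}\label{orth}
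\lambda_e\delta_j+\langle u',\delta'\rangle=0\qquad\text{for all }u\in A\text{ and }\delta\in V_B.
\end{equation}
Subtracting two instances of \eqref{orth} shows that $V_A$ and $V_B$ are orthogonal. In particular $V_A\cap V_B=\{0\}$.

Suppose that $z$ lies in both hulls. Choose $u\in A$ and $v\in B$, and let $\delta=v-z\in V_B$. Since $z_j=h$, we have $\delta_j\geq2^e$. Also $v'-u'=\delta'+(z-u)'$, and the two summands are orthogonal because $z-u\in V_A$. Hence $|\delta'|\leq|v'-u'|\leq\sqrt{s-1}\,Y$. Now \eqref{orth} gives
\[sY^2\leq\lambda_e\delta_j\leq|u'||\delta'|\leq(s-1)Y^2,\]
which is a contradiction.
\end{proof}

We also need two lemmas about guessing. The first is a form of the saturated matrix argument of Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST20}.

\begin{lemma}
Let $R\leq q$, let $\mathcal U$ be a finite non-empty set, and let $p$ be a positive integer with $p\geq2R\ln|\mathcal U|$. There is a function $f:\mathcal U\to[R]^p$ such that, for every $\alpha\in[R]^p$, the set
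\[E(\alpha)=\{U\in\mathcal U: f(U)_a\neq\alpha_a\text{ for all }a\in[p]\}\]
has fewer than $q^2$ elements.
\end{lemma}

\begin{proof}
Choose $f$ uniformly at random and put $J=q^2$. The probability that some $E(\alpha)$ has at least $J$ elements is at most
\[R^p|\mathcal U|^J(1-1/R)^{pJ}\leq\exp\Big\{p\Big(\ln R-\frac{J}{2R}\Big)\Big\}.\]
This is less than $1$, since $J/2R\geq q/2>\ln q\geq\ln R$.
\end{proof}

\begin{definition}
Let $E$ be a finite set of sequences of the same length. For each proper prefix of a member of $E$, including the empty prefix, fix a most popular next entry among the members of $E$ with that prefix. We say that $U\in E$ \emph{deviates in $E$} at the index $\tau$ if $U_\tau$ is not the entry fixed for the prefix $(U_1,\dots,U_{\tau-1})$.
\end{definition}

\begin{lemma}
Each $U\in E$ deviates in $E$ at no more than $\log|E|$ indices. If $U,U'\in E$ first differ at the index $\tau$, then at least one of them deviates in $E$ at $\tau$.
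\end{lemma}

\begin{proof}
The number of members of $E$ that agree with $U$ in their first $\tau$ entries starts at $|E|$, ends at $1$ and never increases with $\tau$. It falls by at least a half at each deviation, which proves the first assertion. For the second, $U$ and $U'$ have the same prefix of length $\tau-1$, so only one of $U_\tau$ and $U'_\tau$ can be the entry fixed for it.
\end{proof}

\section{The Colouring Lemma}

We now turn any function without large flat sets into a colouring.

\begin{lemma}
Let $q$ be larger than a suitable absolute constant and put $L=\lceil\log q\rceil$. Let $k\geq3$, $1\leq s\leq k$, $Y\geq L^5$ and $R\geq1$ be integers with
\[kYRL^9\leq q.\]
Suppose that there is a function $F$ with values in $[R]$ for which $[Y]^s$ has no flat subset of size $k$. Then
\[r(k;q)>(Y/L^2)^{sq}.\]
\end{lemma}

\begin{proof}
\emph{Parameters.} Put
\[H=L^3,\quad m=4L,\quad Q=\lfloor Y/L\rfloor,\quad T=Y-Q,\quad P=sT,\quad d=\lfloor k/2\rfloor,\]
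\[t=\Big\lfloor\frac{q}{(L^3+32L^2)Y}\Big\rfloor,\qquad p=\lceil t/L\rceil.\]
For large $q$, the hypotheses give
\begin{equation}\label{par}
t\geq\tfrac12kRL^6,\qquad p\geq4kRL^4,\qquad P\geq \tfrac12 Y\geq mH.
\end{equation}

Let $\mathcal U$ be the set of sequences of length $mH$ with entries in $\{0,1\}^d$. Then $\ln|\mathcal U|\leq2kL^4$, so by \eqref{par} we may apply Lemma 3.3. Fix the resulting function $f:\mathcal U\to[R]^p$ and sets $E(\alpha)$. By Erd\H{o}s's bound $r(k;2)>2^{k/2}$ \cite{E47}, we may also fix a colouring $\chi$ of the pairs from $\{0,1\}^d$ with two colours and no monochromatic $K_k$.

Let $\mathcal A\subseteq[Q]^t$ be a maximal set in which any two elements differ in at least $p$ coordinates. We call its elements \emph{letters}. A Hamming ball of radius $p-1$ has at most $2^tQ^{t/L}\leq4^t$ points, so $|\mathcal A|\geq(Q/4)^t$. Since $Q\leq2^L$, we may encode the letters injectively as strings of $n=\lceil tL/d\rceil$ \emph{blocks}, each block being an element of $\{0,1\}^d$. As $d\geq k/3$ and $t\geq k$, we have $n\leq4tL/k$.

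\medskip
\emph{The vertices.} A vertex is an array of letters with $H$ rows, each row having $P$ positions. We label the positions of a row by the pairs $(j,h)\in[s]\times[T]$, calling $j$ the column and $h$ the round. We also number them $0,1,\dots,P-1$ in lexicographic order, and do arithmetic with these numbers modulo $P$. Arrays are read row by row. Two distinct vertices \emph{split} at $(i,v)$ if they first differ at position $v$ of row $i$.

We have $HYt\geq(1-33/L)q$ and $T\geq(1-1/L)Y$. Since $Y\leq2^L$, the number of vertices is
\[|\mathcal A|^{HP}\geq\Big(\frac{Y}{8L}\Big)^{stHT}\geq\Big(\frac{Y}{8L}\Big)^{(1-34/L)sq}\geq\Big(\frac{Y}{2^{37}L}\Big)^{sq}\geq\Big(\frac{Y}{L^2}\Big)^{sq}.\]
It remains to colour the pairs of vertices with at most $q$ colours and no monochromatic $K_k$.

\medskip
\emph{The colours.} Each row has $Yt$ \emph{row colours} of its own, arranged in $t$ ordered groups of size $Y$. The \emph{column colours} are the quadruples
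\[(\ell,u,b,\sigma)\in[m]\times\mathbb Z_P\times[n]\times[2].\]
There are at most $2\cdot4L\cdot kY\cdot4tL/k=32L^2Yt$ of them, so the total number of colours is at most $(L^3+32L^2)Yt\leq q$.

For each vertex $x$, row $i$ and column $j$, start afresh with all the colours of row $i$ and go through the rounds $h=1,\dots,T$. If $x$ has the letter $\xi$ at position $(j,h)$ of row $i$, then in round $h$ it deletes from the $g$th group the $\xi_g$th colour still remaining there, for every $g\in[t]$. This is possible because more than $Q$ colours remain in each group before each round. For a colour $c$ of row $i$, define $W_c(x)\in[Y]^s$ by letting $W_c(x)_j$ be the round in which $x$ deletes $c$ in column $j$, or $Y$ if there is no such round. Note that $T<Y$, and that $W_c(x)$ depends only on the $i$th row of $x$.

\medskip
\emph{The guesses.} Given a row $i$, a position $v$ and a block number $b$, consider the places
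\[\big(i',\ v+\ell(i'-i)\big),\qquad i<i'\leq H,\quad \ell\in[m].\]
These are all distinct, since $0<|(\ell-\ell')(i'-i)|<mH\leq P$ whenever $\ell\neq\ell'$. For a vertex $x$, list the $b$th blocks of its letters at these places in reading order, and pad the list with zero blocks to length $mH$. Call the result $U_{i,v,b}(x)\in\mathcal U$. We say that the index coming from the place $(i',v+\ell(i'-i))$ is \emph{owned} by $\ell$. Each index has at most one owner, and the owners do not depend on $x$.

Now let $x$ and $y$ split at $(i,v)$, where $v$ is the position $(j,h)$. Let $b$ be the first block in which their letters at $(i,v)$ differ, and let $\sigma$ be the colour that $\chi$ gives to this pair of blocks. At the start of round $h$ in column $j$, the same colours remain for $x$ as for $y$. Their letters differ in at least $p$ coordinates, so in at least $p$ groups they delete different colours in this round. For each ordering $(z,w)$ of $x$ and $y$, let $c_1(z,w),\dots,c_p(z,w)$ be the colours deleted by $z$ in the first $p$ such groups. Each of these colours $c$ satisfies
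\begin{equation}\label{prec}
W_c(z)\prec_jW_c(w)\qquad\text{and}\qquad W_c(z)_j=h.
\end{equation}
We may therefore define $\alpha(z,w)\in[R]^p$ by
\[\alpha(z,w)_a=F\big(W_c(z),W_c(w)\big),\qquad\text{where }c=c_a(z,w).\]
This vector depends only on the $i$th rows of $z$ and $w$.

\medskip
\emph{The colouring.} We colour the edge $xy$ by one of two rules, making any choices arbitrarily.

\begin{enumerate}
\item[(a)] If $f(U_{i,v,b}(z))_a=\alpha(z,w)_a$ for some ordering $(z,w)$ and some $a\in[p]$, give $xy$ the row colour $c_a(z,w)$.
\item[(b)] Otherwise $U_{i,v,b}(z)\in E(\alpha(z,w))$ for both orderings. Choose $\ell\in[m]$ such that, for both orderings, $U_{i,v,b}(z)$ does not deviate in $E(\alpha(z,w))$ at any index owned by $\ell$. Give $xy$ the column colour $(\ell,v-\ell i,b,\sigma)$.
\end{enumerate}

A suitable $\ell$ exists in (b). Each of the two sets has fewer than $q^2\leq2^{2L}$ elements, so by Lemma 3.4 each of the two sequences has fewer than $2L$ deviations. Together they exclude fewer than $4L=m$ values of $\ell$.

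\medskip
\emph{Cliques in a row colour.} Let $K$ be a clique in a colour $c$ of row $i$. Every edge of $K$ splits in row $i$ and was coloured by rule (a). By \eqref{prec}, the words $W_c(x)$ with $x\in K$ are distinct. Moreover, if $x,y\in K$ and $W_c(x)\prec_jW_c(y)$, then $x$ and $y$ split in column $j$ at round $W_c(x)_j$, and rule (a) was applied with the ordering $(x,y)$.

We claim that these words form a flat set. Let $x,y,y'\in K$ satisfy $W_c(x)\prec_jW_c(y)$ and $W_c(x)\prec_jW_c(y')$, and put $h=W_c(x)_j$. Both $xy$ and $xy'$ split at $(i,v)$, where $v$ is the position $(j,h)$, so $y$ and $y'$ agree before $(i,v)$. If their letters at $(i,v)$ were different, they would split there. Neither of them deletes $c$ in that round, so the edge $yy'$ could not have colour $c$. Hence $y$ and $y'$ have the same letter at $(i,v)$.

It follows that $xy$ and $xy'$ have the same block number $b$, and that $c_a(x,y)=c_a(x,y')$ for every $a$. Taking the $a$ for which this colour is $c$, rule (a) gives
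\[F\big(W_c(x),W_c(y)\big)=f(U_{i,v,b}(x))_a=F\big(W_c(x),W_c(y')\big).\]
This proves the claim, and so $|K|<k$.

\medskip
\emph{Cliques in a column colour.} Let $K$ be a clique with at least two vertices in the colour $(\ell,u,b,\sigma)$. If an edge of this colour splits in row $i'$, then it splits at position $u+\ell i'$. The $b$th blocks of its two letters there are distinct, and they have colour $\sigma$ under $\chi$.

Let $i$ be the first row in which the vertices of $K$ do not all agree, and put $v=u+\ell i$. We claim that the vertices of $K$ have distinct $i$th rows. Suppose instead that distinct $x,x'\in K$ have the same $i$th row, and choose $y\in K$ with a different one. Then $xy$ and $x'y$ both split at $(i,v)$, and $\alpha(x,y)=\alpha(x',y)$. Call this vector $\alpha$. Both edges were coloured by rule (b), with the same $\ell$ and $b$. Hence
\[U=U_{i,v,b}(x)\qquad\text{and}\qquad U'=U_{i,v,b}(x')\]
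both belong to $E(\alpha)$, and neither deviates in $E(\alpha)$ at an index owned by $\ell$.

On the other hand, $x$ and $x'$ split in some row $i'>i$, at the position $u+\ell i'=v+\ell(i'-i)$, and their $b$th blocks differ there. They agree at all earlier places. The first index at which $U$ and $U'$ differ is therefore the one coming from $(i',v+\ell(i'-i))$, and it is owned by $\ell$. This contradicts the second assertion of Lemma 3.4 and proves the claim.

Every edge of $K$ thus splits at $(i,v)$. The $b$th blocks of the letters at $(i,v)$ are then distinct and form a clique of colour $\sigma$ under $\chi$, so once again $|K|<k$.
\end{proof}

\section{Using the Lemma}

We finish by inserting the two functions of Section 3 into Lemma 4.1. Both theorems are trivial when the base of the power is at most $1$. Since $\log q\geq2$, we may therefore assume, by increasing $C$, that $q$ is as large as we wish. As before, $L=\lceil\log q\rceil$.

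\begin{proof}[Proof of Theorem 1.1]
Let
\[Y=R=\Big\lfloor\Big(\frac{q}{kL^9}\Big)^{1/2}\Big\rfloor,\qquad s=\lfloor k/2-\log k-2\rfloor.\]
If $Y<L^5$, then $q/k<L^{19}$ and the theorem is trivial for $C\geq20$. Otherwise $kYRL^9\leq q$, and Lemmas 3.1 and 4.1 give
\[r(k;q)>\Big(\frac{Y}{L^2}\Big)^{sq}\geq\Big(\frac{q}{4kL^{13}}\Big)^{sq/2}.\]
The last base is greater than $1$, and $s/2\geq(k-2\log k-6)/4$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let
\[Y=\Big\lfloor\Big(\frac{q}{3k^2L^{10}}\Big)^{1/3}\Big\rfloor,\qquad R=3kY^2L,\qquad s=k-2.\]
If $Y<L^5$, then $q/k^2<3L^{25}$ and the theorem is trivial for $C\geq26$. Otherwise, Lemma 3.2 supplies a function with at most $R$ values whose flat sets have at most $k-1$ elements. Since $kYRL^9=3k^2Y^3L^{10}\leq q$, Lemma 4.1 gives
\[r(k;q)>\Big(\frac{Y}{L^2}\Big)^{(k-2)q}\geq\Big(\frac{q}{24k^2L^{16}}\Big)^{(k-2)q/3},\]
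and the theorem follows.
\end{proof}

\end{document}
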